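# Exponentially Smaller Bounds on the Stopping Redundancy Hierarchy of Binary Linear Codes

Claude

*Autonomous unpublished manuscript*

**Abstract.** The known probabilistic upper bounds on the $\ell$-th stopping redundancy $\rho_\ell$ of a binary $[n,k,d]$ code grow like $2^\ell$. We prove that, for every fixed $\varepsilon>0$ and all $\ell\le d\le n/2$,
$$\rho_\ell\le n^{O(1)}\,2^{(\ell-1)\left(1-(1-\varepsilon)\sqrt{d/n}\right)}.$$
This lowers the exponent of the stopping redundancy of asymptotically good codes. The saving in the exponent is optimal up to a factor $O(\sqrt{\log(n/d)})$. For $\ell=O(\log n)$ we show that the earlier bound cannot be improved by more than a constant factor. Finally, we find the exact exponent of the entire hierarchy for almost all codes of any fixed rate.

## I. Introduction

Iterative decoding on the binary erasure channel fails exactly when the erased positions contain a stopping set of the parity-check matrix [2]. Redundant rows remove stopping sets, but they enlarge the decoder. Schwartz and Vardy [3] defined the stopping redundancy of a code as the number of rows needed to remove all stopping sets smaller than the minimum distance $d$. Hehn, Milenkovic, Laendner and Huber [1] refined it to a hierarchy $\rho_\ell$, $\ell\le d$, in which only the stopping sets smaller than $\ell$ must be removed.

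Constructive upper bounds were given in [3], [8]. For most parameters, the best general bounds come from choosing dual codewords uniformly at random. Han and Siegel [4] analyzed this choice with the union bound, and the authors of [1] applied the Lovász Local Lemma to it. Refinements are due to Han, Siegel and Vardy [5], Ahlswede and Aydinian [9], and Yakimenka et al. [6], [7]. A uniform dual codeword removes a given stopping set of size $t<d$ with probability $t2^{-t}$, so all these estimates retain the exponential rate $2^t$. Light dual codewords work much better for particular codes [1], but to our knowledge they have not yielded a smaller exponent in terms of $n$, $d$ and $\ell$.

This paper contains three results. The first and main one, Theorem III.4, replaces $2^t$ by $(2/(1+\theta))^t$, up to a polynomial factor. Here $t=\ell-1$, and $\theta$ is arbitrarily close to $\sqrt{(2d-t)/(n-t)}$. The second, Theorem III.2, is a lower bound showing that the worst-case value of $\rho_\ell$ is $\Theta(n-k+2^\ell\log n)$ when $\ell=O(\log n)$. The third, Theorem IV.1, gives the exponent of $\rho_\ell$ for random codes. For instance, at relative distance $0.11$ the general upper bound on the stopping redundancy drops from $2^{0.110n}$ to $2^{0.058n}$, while almost all codes of rate $1/2$ have stopping redundancy about $2^{0.021n}$.

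Section II fixes the notation. Section III presents the lower and upper bounds, and Section IV treats random codes. Section V states what remains open. The longer proofs are in the appendices.

## II. Definitions and Terminology

All codes are binary and linear. We write $|c|$ for the Hamming weight of $c$, $c_S$ for its restriction to a set $S$ of coordinates, and $d^\perp$ for the dual distance. The symbol $\log$ denotes the base-two logarithm, and $h$ is the binary entropy function.

**Definition II.1 ([1]).** A vector $c$ *resolves* $S$ if $|c_S|=1$. A *stopping set* of a matrix is a nonempty set of coordinates resolved by no row. For an $[n,k,d]$ code $\mathcal C$ and $\ell\le d$, the number $\rho_\ell(\mathcal C)$ is the least number of rows of a matrix whose rows span $\mathcal C^\perp$ and which has no stopping set of size less than $\ell$.

Since $\rho_\ell=n-k$ for $\ell\le3$, we assume $\ell\ge4$. **Throughout, $t=\ell-1$.** For $w\le n-t$, put
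$$\Phi(t,w)=\frac{\binom nt}{\binom{n-w}{t}}=\frac{\binom nw}{\binom{n-t}{w}} .$$
Thus $1/\Phi(t,w)$ is the probability that a random $t$-set misses the support of a fixed word of weight $w$. The function $\Phi$ increases with $w$, and
$$\Big(\frac{n}{n-w}\Big)^t\le\Phi(t,w)\le\Big(\frac{n-t}{n-t-w}\Big)^t. \tag{1}$$

The next lemma records the arguments of [3] and [4] in the form we need. For $i\in S$, let $e_i$ be the unit vector on $S$ with its one in position $i$.

**Lemma II.2.**

(a) A word of weight at least $w$ resolves at most a fraction $t/\Phi(t-1,w)$ of all $t$-sets.

(b) Suppose that a random word $c\in\mathcal C^\perp$ satisfies $\Pr\{c_S=e_i\}\ge q$ for every $t$-set $S$ and every $i\in S$. Then $\rho_\ell(\mathcal C)\le n-k+\lceil 2n/q\rceil$.

*Proof.* For (a), a random ordered $t$-set is resolved only if, for one of the $t$ positions, all other elements miss the support. For (b), there are fewer than $e^{2n}$ pairs $(S,i)$. Hence $\lceil2n/q\rceil$ independent samples serve all of them with positive probability. A smaller set is then resolved as well, by extending it to a $t$-set. Finally, append a basis of $\mathcal C^\perp$. ∎

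## III. Bounds on the Stopping Redundancy Hierarchy

### A. Lower Bounds

Lemma II.2(a) and (1) give a form of the Schwartz–Vardy bound:
$$\rho_\ell(\mathcal C)\ge \frac1t\Big(1-\frac{d^\perp}{n}\Big)^{-(t-1)}. \tag{2}$$
Applied to random codes, it limits any general upper bound.

**Proposition III.1.** For $\ell\le d\le n/2$ there is a code of length $n$ and minimum distance at least $d$ with
$$\rho_\ell\ge\frac{2^{t-1}}{t}\exp\Big(-2t\sqrt{\tfrac dn\ln\tfrac{en}{d}}\Big).$$

*Proof.* Let $r=\lceil d\log(en/d)\rceil+2$ and $\vartheta=\sqrt{2(r+2)\ln2/n}$, so that $\vartheta\le2\sqrt{(d/n)\ln(en/d)}$. The claim is trivial if $\vartheta\ge1$. Otherwise take a uniform $r\times n$ parity-check matrix. Its code has distance below $d$ with probability at most $(en/d)^d2^{-r}\le1/4$. By Hoeffding's inequality, some nontrivial combination of rows has weight at most $n(1-\vartheta)/2$ with probability at most $2^re^{-n\vartheta^2/2}=1/4$. Apply (2) to a matrix avoiding both events. ∎

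When $d^\perp$ is close to $n/2$, the bound (2) has order $2^t/t$. This is a factor $t\log n$ below the upper bound (4) recalled later. The following theorem removes that gap for $t=O(\log n)$.

**Theorem III.2.** There is an absolute constant $\gamma_0>0$ with the following property. Let $n$ be sufficiently large, let $\ell\le d\le n^{1/4}$, and let $r$ be an integer with $d\log n\le r\le n/2$. Then some $[n,n-r]$ code of minimum distance at least $d$ satisfies
$$\rho_\ell\ge\gamma_0\,2^\ell\log n\cdot\min\Big\{1,\frac{\log n}{\ell}\Big\}.$$

The proof is in Appendix A. For an arbitrary set of rows, it builds a distribution on stopping configurations. An entropy inequality shows that small parts of such a configuration are nearly uniform, and this allows one to be found among the columns of a random matrix.

### B. Upper Bounds

We first recall the bound to be improved.

**Theorem III.3 ([1, Theorem III.8]).** If $\ell\le\lfloor(d+1)/2\rfloor$, then
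$$\rho_\ell(\mathcal C)\le\left\lceil\frac{1+\ln\sum_{j=1}^{t}\big(\binom nj-\binom{n-j}{j}\big)}{-\ln(1-t2^{-t})}\right\rceil+n-k-t. \tag{3}$$

We quote (3) only for comparison. Its derivation in [1] checks the independence of events in pairs, whereas the Local Lemma requires joint independence, and nothing below relies on it. The union bound of [4] has essentially the same size and holds for all $\ell\le d$. Since there are at most $n^t$ nonempty sets of size at most $t$, it gives
$$\rho_\ell(\mathcal C)\le n-k+\lceil2^t\ln n\rceil. \tag{4}$$

Our main result is the following.

**Theorem III.4.** For every $0<\varepsilon<1$ there is a constant $\kappa=\kappa(\varepsilon)$ with the following property. Let $\mathcal C$ have length $n$ and minimum distance at least $d$, where $\ell\le d\le n/2$. Put
$$\theta=(1-\varepsilon)\sqrt{\frac{2d-t}{n-t}},\qquad w=\Big\lfloor\frac{(n-t)(1-\theta)}2\Big\rfloor .$$
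Then
$$\rho_\ell(\mathcal C)\le n^\kappa\,\Phi(t,w)\le n^\kappa\Big(\frac2{1+\theta}\Big)^t\le n^\kappa\,2^{\,t\left(1-(1-\varepsilon)\sqrt{d/n}\right)}. \tag{5}$$

The last two inequalities follow from (1), from $1+\theta\ge2^\theta$, and from $\theta\ge(1-\varepsilon)\sqrt{d/n}$. The first is proved in Appendix B. The rows are sampled by choosing a weight uniformly among those occurring in $\mathcal C^\perp$, and then a uniform dual codeword of that weight. We show that some weight near $w$ has both at most the expected number of dual codewords in total and at least the expected number with $c_S=e_i$, up to polynomial factors.

The use of squared low-degree polynomials for such counts goes back to linear programming bounds, including Tietäväinen's covering radius bound [11]; see also [12], [13]. Wu and Yang [14] recently combined bounded lists in cosets, truncated product functions and isolation of Fourier indices to study polynomial codes. Appendix B uses the same three ingredients, for an arbitrary binary code with $t$ erased positions.

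The restriction $d\le n/2$ excludes little. If $d>n/2$, then $k=O(\log n)$ by the Plotkin bound. The dual codewords of weight at most $k+1$ always suffice [10], so in that case $\rho_d\le n^{O(\log n)}$.

Combining the upper and lower bounds, together with $\rho_\ell\ge n-k$, gives the following.

**Corollary III.5.**

(a) Under the hypotheses of Theorem III.2, and for $\ell=O(\log n)$, the maximum of $\rho_\ell$ over $[n,n-r]$ codes of distance at least $d$ is $\Theta(r+2^\ell\log n)$.

(b) For $\ell\le d\le n/2$, the maximum $\rho$ of $\rho_\ell$ over codes of length $n$ and distance at least $d$ satisfies
$$\Omega\Big(t\sqrt{\tfrac dn}\Big)-O(\log n)\ \le\ t-\log\rho\ \le\ O\Big(t\sqrt{\tfrac dn\log\tfrac nd}+\log n\Big).$$

In particular, (5) improves on (3) and (4) by a superpolynomial factor whenever $t\sqrt{d/n}/\log n\to\infty$. For $\ell=d$, part (b) shows that such an improvement becomes possible at $d=n^{1/3}$, up to logarithmic factors.

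## IV. Case Study: Random Linear Codes

For typical codes the exponent can be found exactly. It has the same form as (5), with a smaller weight.

**Theorem IV.1.** Fix $0<R<1$. Let $\mathcal C$ be generated by a uniform $k\times n$ matrix, where $k=\lfloor Rn\rfloor$. Let $w_*=w_*(t)$ be the least integer with $\binom{n-t}{w_*}\ge2^k$. With probability $1-o(1)$, simultaneously for all $\ell\le d(\mathcal C)$,
$$\log\rho_\ell(\mathcal C)=\log\Phi(t,w_*)+o(n).$$

The proof is in Appendix C.

**Example IV.1.** Let $\ell=d\sim\delta n$ and $w\sim\omega n$. Then $\Phi(t,w)$ has exponent
$$h(\omega)-(1-\delta)\,h\Big(\frac{\omega}{1-\delta}\Big).$$
Theorem III.4 allows $\omega=\big(1-\delta-\sqrt{\delta(1-\delta)}\big)/2$. For random codes of rate $R=1-h(\delta)$, Theorem IV.1 gives $\omega=(1-\delta)\,h^{-1}\big(R/(1-\delta)\big)$. Table I lists the resulting values.

*Table I. Exponents $n^{-1}\log\rho_d$ of the stopping redundancy.*

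| $\delta$ | 0.05 | 0.11 | 0.20 | 0.30 | 0.40 |
|---|---|---|---|---|---|
| All codes, upper bound of [4] | 0.050 | 0.110 | 0.200 | 0.300 | 0.400 |
| All codes, Theorem III.4 | 0.034 | 0.058 | 0.073 | 0.067 | 0.042 |
| Almost all codes, exact value | 0.017 | 0.021 | 0.017 | 0.009 | 0.002 |

## V. Conclusions

We lowered the exponent of the general upper bound on the stopping redundancy hierarchy. We also found the worst-case order of $\rho_\ell$ for logarithmic $\ell$, and its exact exponent for almost all codes. The results are asymptotic and do not improve numerical bounds for short codes.

We have not determined the worst-case exponent for $\ell$ linear in $n$. By (2), a saving of larger order than $t\sqrt{d/n}$ would force $n/2-d^\perp$ to be of larger order than $\sqrt{dn}$ for every code of distance $d$. To our knowledge this is open, and the same factor $\sqrt{\log(n/d)}$ separates the known bounds relating covering radius and dual distance [15]. The sharp constant in Corollary III.5(a) is also open, as is the remaining factor $\ell/\log n$ in Theorem III.2 for larger $\ell$.

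## Appendix A. Proof of Theorem III.2

Let $r_0=\lceil d\log n\rceil$ and $\mathcal V=\mathbb F_2^{r_0}$. The *weight of $a\in\mathcal V$ on* a list of vectors is the number of entries $v$ with $a\cdot v=1$. Given $A_0,A_1\subseteq\mathcal V$, call a list a *completion* if no $a\in A_0$ has weight one on it and no $a\in A_1$ has weight zero on it.

**Lemma A.1.** Let $b\ge1$ and $N\ge\max\{8,b^2\}$. Suppose that some $\sigma\in\mathcal V$ has $a\cdot\sigma=0$ on $A_0$ and $a\cdot\sigma=1$ on $A_1$. Suppose also that
$$\Lambda:=4^{-b}\big((3b+1)|A_0|+|A_1|\big)\le\frac{b\log N}{80}.$$
Then, with probability at least $1/(8e)$, some $2b+1$ out of $(2b+1)N$ independent uniform vectors form a completion.

*Proof.* **Step 1: a distribution on completions.** Choose independent uniform pairs $p_i=(x_i,y_i)\in\mathcal V^2$ for $1\le i\le b$. Say that $a$ *sees* $p_i$ if $(a\cdot x_i,a\cdot y_i)\ne(0,0)$. Let $B$ be the span of those $a\in A_0$ that see at most one pair and those $a\in A_1$ that see none. Then $\mathbb E\dim B\le\Lambda$. Choose $u$ uniformly in $B^\perp$, and set
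$$z=\sigma+u+\sum_i(x_i+y_i).$$

On the list $(p_1,\dots,p_b,z)$, every $a\in B$ has weight congruent to $a\cdot\sigma$ modulo two. Every $a\in A_0\setminus B$ has weight at least two, and every $a\in A_1\setminus B$ has weight at least one. So the list is a completion.

Let $\pi$ be its law, and let $f$ be the density of $\pi$ with respect to the uniform law. On its support, $f=2^{\dim B}$.

**Step 2: small marginals are nearly uniform.** For $J\subseteq\{1,\dots,b\}$, let $f_J$ be the density of $(p_J,z)$. With $\mathsf H$ denoting entropy in nats, put
$$D_J=\mathbb E_\pi\ln f_J=\ln|\mathcal V|-\mathsf H(z\mid p_J).$$
For the full set, $D_J\le\Lambda\ln2$.

Let $i\notin J$. Replacing $x_i$ by $x_i+y_i$ preserves $B$ and the law of $(p_1,\dots,p_b,u)$, and it changes $z$ to $z+y_i$. Therefore
$$2\mathsf H(z\mid p_J)\ge\mathsf H(z,z+y_i\mid p_J)=\ln|\mathcal V|+\mathsf H(z\mid p_J,y_i)\ge\ln|\mathcal V|+\mathsf H(z\mid p_{J\cup\{i\}}).$$
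This says that $D_{J\cup\{i\}}\ge2D_J$. Hence
$$D_J\le2^{|J|-b}\Lambda\ln2 .$$

The function $\varphi(x)=x\ln x-x+1$ is nonnegative, and it is at least $x(\ln N-1)$ for $x>N$. The uniform mean of $\varphi(f_J)$ is $D_J$. Thus $\pi\{f_J>N\}\le D_J/(\ln N-1)$. Also,
$$\sum_{j\le b/10}\binom bj2^{j-b}\le2^{(h(0.1)-0.9)b}\le2^{-0.4b}.$$
So the $\pi$-probability that $f_J>N$ for some $|J|\le b/10$ is at most $2^{-0.4b}b/40<1/4$. By Markov's inequality, $f\le2^{4\Lambda}\le N^{b/20}$ with $\pi$-probability at least $3/4$.

Define $F=f$ at the points where $f\le N^{b/20}$ and $f_J\le N$ for all $|J|\le b/10$, and $F=0$ elsewhere. The uniform mean of $F$ lies between $1/2$ and $1$.

**Step 3: a truncated second moment,** in the spirit of [16]. Arrange the given vectors into $N$ candidates for each of the $b+1$ slots $p_1,\dots,p_b,z$. Let $X$ be the average of $F$ over all $N^{b+1}$ selections. For a set $I$ of slots, let $F_I$ be the uniform conditional mean of $F$ given those slots. Grouping pairs of selections by the slots where they agree gives
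$$\mathbb EX^2\le\sum_IN^{-|I|}\,\mathbb EF_I^2\le\sum_IN^{-|I|}\max F_I .$$
There are three cases.

- If $z\notin I$, then $F_I\le1$, because the pairs are uniform under $\pi$.
- If $I=J\cup\{z\}$ with $|J|\le b/10$, then $F_I\le f_J\mathbf 1\{f_J\le N\}\le N$.
- If $I=J\cup\{z\}$ with $|J|>b/10$, then $F_I\le N^{b/20}\le N^{|J|/2}$.

Thus $\mathbb EX^2\le2(1+N^{-1/2})^b\le2e$, and $\Pr\{X>0\}\ge(\mathbb EX)^2/\mathbb EX^2\ge1/(8e)$. ∎

*Proof of Theorem III.2.* Put
$$b=\min\Big\{\Big\lfloor\frac{t-1}2\Big\rfloor,\Big\lfloor\frac{\log n}8\Big\rfloor\Big\},\qquad s=t-2b-1,\qquad N=\lceil n^{1/4}\rceil .$$
Take a parity-check matrix with $n-r+r_0\ge n/2$ independent uniform columns in $\mathcal V$. Split the columns into a first pool of size $\lceil n/4\rceil$ and a second pool of size at least $n/5$. The following properties hold with probability $1-o(1)$.

1. *The distance is at least $d$.* The failure probability is at most $n^{d-1}2^{-r_0}\le1/n$.
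2. *Every nonzero $a\in\mathcal V$ is orthogonal to at most a fraction $q=(1+1/t)/2$ of the first pool.* By Hoeffding's inequality, the failure probability is at most $2^{r_0}e^{-n/(8t^2)}$. This property also implies full rank.
3. *The second pool contains a completion of length $2b+1$ for every pair $(A_0,A_1)$ satisfying the hypotheses of Lemma A.1.* Such a pair has $|A_0|+|A_1|\le4^b\Lambda\le n^{1/4}\log^2n$, so there are $\exp(O(n^{1/2}\log^3n))$ pairs. The pool provides $\Omega(n^{3/4}/\log n)$ independent trials of the lemma, so a union bound applies.

Fix such a matrix, and consider any $m$ nonzero dual codewords, identified with vectors $a\in\mathcal V$. Choose $s$ distinct columns at random from the first pool. Let $A_0$ and $A_1$ consist of those $a$ that have weight zero and one on them, respectively, and let $\sigma$ be the sum of these columns. By property 2,
$$\mathbb E|A_0|\le mq^s\le em2^{-s},\qquad\mathbb E|A_1|\le msq^{s-1}\le2esm2^{-s}.$$
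Since $3b+1+2s\le2t$, some choice gives $\Lambda\le4etm2^{-t}$.

If $m\le2^tb\log n/(1280et)$, then $\Lambda\le b\log N/80$, and property 3 supplies a completion. Together with the $s$ chosen columns, it forms a stopping set of size $t$. Hence $\rho_\ell>2^tb\log n/(1280et)$, which has the required order.

Finally, append $r-r_0$ coordinates on which all codewords vanish. This gives an $[n,n-r]$ code of the same distance. It does not decrease $\rho_\ell$, because new dual codewords restrict to old ones. ∎

## Appendix B. Proof of Theorem III.4

For $0\le\beta\le1$, let $p=p(\beta)\le1/2$ solve $4p(1-p)=\beta^2$. We begin with the Johnson bound in the presence of erasures.

**Lemma B.1.** Let $\mathcal D$ be $\mathcal C$ punctured on a set $S$ of size $s<d$, and let $M=n-s$. If $\eta>0$ and
$$s+\beta^2M\le(2-8\eta)d, \tag{6}$$
then every coset of $\mathcal D$ contains at most $L=\lceil1/(2\eta)\rceil$ vectors of weight at most $pM+\eta d$.

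*Proof.* Take $\lambda$ such vectors. They are translates, by one fixed vector, of the restrictions of $\lambda$ distinct codewords. Let $\phi\le p+\eta d/M$ be their mean relative weight. Two of the codewords, chosen independently and uniformly, have expected distance at least $(1-1/\lambda)d$. Summing over coordinates and using concavity, this expectation is at most
$$s/2+2M\phi(1-\phi)\le s/2+\beta^2M/2+2\eta d\le(1-2\eta)d .$$
Hence $\lambda\le1/(2\eta)$. ∎

Fix $\eta=\varepsilon/32$. In the rest of this appendix, constants may depend on $\varepsilon$. We may assume that $n$ is large, by increasing $\kappa$.

We may also assume that $d>n^{1/3}$. Otherwise $t\theta\le2$ and $t(t+2)\le n$, so (1) gives
$$\Phi(t,w)\ge2^te^{-t\theta-t(t+2)/n}\ge2^te^{-3},$$
and the theorem follows from (4).

**Fourier notation.** Let $\chi_y(c)=(-1)^{y\cdot c}$, and let $\|\cdot\|$ be the $L^2$ norm under the uniform law on $\mathbb F_2^M$. The degree of $P=\sum_ya_y\chi_y$ is the largest $|y|$ with $a_y\ne0$. If $\mathcal K$ is a coset of $\mathcal D^\perp$, orthogonality of the characters of $\mathcal D^\perp$ gives
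$$\mathbb E_{\mathcal K}P^2=\sum_Z\Big(\sum_{y\in Z}\pm a_y\Big)^2, \tag{7}$$
where $Z$ ranges over the cosets of $\mathcal D$. Under (6), Lemma B.1 and the Cauchy–Schwarz inequality therefore imply
$$\mathbb E_{\mathcal K}P^2\le L\|P\|^2\qquad\text{whenever }\deg P\le pM+\eta d. \tag{8}$$

For a subset $T$ of the $M$ coordinates, define
$$\psi_T(c)=\prod_{j\in T}\big(\sqrt{1-p}+\sqrt p\,(-1)^{c_j}\big).$$
Then $\psi_T^2$ is the density under which the bits of $c_T$ are independent and equal one with probability $(1-\beta)/2$. Its squared Fourier coefficients are $p^{|y|}(1-p)^{|T|-|y|}$, for $y$ supported in $T$.

Let $P_T$ be the part of $\psi_T$ of degree at most $\Delta=pM+\eta d/2$. Both functions depend only on $|c_T|$, and $\|P_T\|\le1$. Under (6) we have $pM\le\beta^2M/2\le d$, so Chernoff's bound gives
$$\|\psi_T-P_T\|^2=\Pr\{\mathrm{Bin}(|T|,p)>\Delta\}\le\xi,\qquad\xi=e^{-\Omega(d)}. \tag{9}$$
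The quantity $\xi$ is smaller than any fixed negative power of $n$.

**Lemma B.2.** If $0\le n-2j\le\sqrt{(2-8\eta)dn}$, then $\mathcal C^\perp$ has at most $n^2\binom nj2^{-k}$ words of weight $j$.

*Proof.* Take $S=\emptyset$, $\beta=1-2j/n$, and let $T$ be all coordinates. Then (6) holds. Write $\psi(j)$ and $P(j)$ for the values at weight $j$, and put $\mu_j=\binom nj2^{-n}$. We have
$$\mu_j\psi(j)^2=\Pr\{\mathrm{Bin}(n,j/n)=j\}\ge\frac1{n+1}.$$
By (9), $\mu_j(\psi(j)-P(j))^2\le\xi$. Hence $\mu_jP(j)^2\ge1/(4n+4)$. By (8), the number of dual codewords of weight $j$ is at most
$$\frac{L2^{n-k}}{P(j)^2}\le4L(n+1)\binom nj2^{-k}.\qquad∎$$

**Lemma B.3.** Let $|S|=t$, $i\in S$ and $M=n-t$, and assume (6) with $s=t$. There is a $j$ with $|j-M(1-\beta)/2|\le2n^{3/5}$ such that at least $n^{-3L-2}\binom Mj2^{-k}$ dual codewords of weight $j$ satisfy $c_S=e_i$.

*Proof.* Since $t<d$, the dual codewords with $c_S=e_i$, restricted to the complement of $S$, form a coset $\mathcal K$ of $\mathcal D^\perp$ of size $2^{M-k}$.

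**Step 1: preventing cancellation in (7).** Call $y$ *short* if $|y|\le\Delta$, and put $a_y^2=p^{|y|}(1-p)^{M-|y|}$. In each coset $Z$ containing a short vector, choose a lightest vector $y_Z$. By Lemma B.1 and (9),
$$\sum_Za_{y_Z}^2\ge\frac{1-\xi}{L}.$$
Every other short vector of $Z$ has a one outside the support of $y_Z$. So there is a set $U_Z$ of at most $L-1$ coordinates that misses the support of $y_Z$ and meets the supports of all other short vectors of $Z$.

There are at most $n^{L-1}$ possible sets $U_Z$. Hence some $U$ satisfies $\sum_{Z:U_Z=U}a_{y_Z}^2\ge n^{-L}$. Let $T$ be the complement of $S\cup U$. Apply (7) to $P_T$. Each coset with $U_Z=U$ contributes a single term, whose square is at least $a_{y_Z}^2$. Therefore
$$\mathbb E_{\mathcal K}P_T^2\ge n^{-L}. \tag{10}$$

**Step 2: locating the mass.** Put $X(c)=|c_T|-|T|(1-\beta)/2$ and $\nu=5L+5$. The function $X^\nu P_T$ has degree at most $\Delta+\nu\le pM+\eta d$. Moreover, $\|X^\nu\psi_T\|^2$ is a central binomial moment of order $2\nu$, and so is $O(n^\nu)$. By (8) and (9),
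$$\mathbb E_{\mathcal K}X^{2\nu}P_T^2\le L\big(\|X^\nu\psi_T\|+n^\nu\sqrt\xi\big)^2=O(n^\nu).$$
Thus the points with $|X|>n^{3/5}$ contribute only $O(n^{-\nu/5})=O(n^{-L-1})$ to (10). Consequently, some single value $j'$ of $|c_T|$, with $|X|\le n^{3/5}$, contributes at least $n^{-L-1}$.

**Step 3: counting.** Since $\|P_T\|\le1$, the value of $P_T^2$ at that weight is at most $2^{|T|}/\binom{|T|}{j'}$. So at least $n^{-L-1}\binom{|T|}{j'}2^{-k}$ words of $\mathcal K$ have $|c_T|=j'$. The corresponding dual codewords have weights in $[j'+1,j'+L]$. Let $j$ be the most frequent of these weights. The lemma follows from $L\le n$ and
$$\binom Mj\le n^L\binom M{j'}\le n^{2L}\binom{|T|}{j'}.\qquad∎$$

*Proof of Theorem III.4.* Put $M=n-t$ and $\beta=(1-\varepsilon/2)\sqrt{(2d-t)/M}$. Then
$$t+\beta^2M\le2d-\tfrac\varepsilon2(2d-t)\le(2-16\eta)d .$$
Fix $(S,i)$, and take $j$ from Lemma B.3. Since $M(\beta-\theta)=\Omega(\sqrt{dn})$ and $\sqrt{dn}>n^{2/3}$, we have $j\le w\le n/2$.

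By the Cauchy–Schwarz inequality, $(t+\beta M)^2\le n(t+\beta^2M)$. Hence
$$n-2j\le t+\beta M+4n^{3/5}\le\sqrt{(2-16\eta)dn}+4n^{3/5}\le\sqrt{(2-8\eta)dn},$$
and Lemma B.2 applies to the same $j$.

Now choose a weight uniformly among those occurring in $\mathcal C^\perp$, and then a uniform dual codeword $c$ of that weight. This distribution does not depend on $(S,i)$. The two lemmas give
$$\Pr\{c_S=e_i\}\ge\frac{n^{-3L-4}}{n+1}\cdot\frac{\binom{n-t}{j}}{\binom nj}\ge\frac{n^{-3L-6}}{\Phi(t,w)} .$$
Lemma II.2(b) completes the proof. ∎

## Appendix C. Proof of Theorem IV.1

Let $G$ be the generator matrix, and let $\delta=h^{-1}(1-R)\le(1-R)/2$. With probability $1-o(1)$, the matrix $G$ has rank $k$ and $d=(\delta+o(1))n$ [17]. It therefore suffices to consider $t\le\frac23(1-R)n$. In this range, $w_*/(n-t)$ is bounded away from $0$ and $1/2$.

Fix a small $\varepsilon>0$. Constants in $O(\varepsilon n)$ depend only on $R$. Each fixed nonzero vector belongs to $\mathcal C^\perp$ with probability $2^{-k}$.

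**Lower bound.** Let $w=w_*-\lceil\varepsilon n\rceil$. The expected number of dual codewords of weight at most $w$ resolving a fixed $t$-set is at most
$$t2^{-k}\sum_{j<w}\binom{n-t}j=2^{-\Omega(n)}.$$
By Markov's inequality, with probability $1-o(1)$ and for every $t$, at least half of the $t$-sets are resolved only by heavier words. Lemma II.2(a) gives
$$\rho_\ell\ge\frac{\Phi(t-1,w)}{2t}\ge2^{-O(\varepsilon n)}\Phi(t,w_*).$$

**Upper bound.** We show that, with probability $1-o(1)$, the following holds for every $t$-set $S$ with $t<d$:

> Every vector of $\mathbb F_2^k$ is a sum of at most $w_*+O(\varepsilon n)$ columns of $G$ outside $S$.

Applied to column $i\in S$, this yields a dual codeword of weight at most $w_*+O(\varepsilon n)$ with $c_S=e_i$. By Markov's inequality, with probability $1-o(1)$ and for every $t$, the number of dual codewords of such weight is at most
$$2^{O(\varepsilon n)}\binom n{w_*}2^{-k}\le2^{O(\varepsilon n)}\Phi(t,w_*).$$
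These words, together with a basis of $\mathcal C^\perp$, form the required matrix. Letting $\varepsilon\to0$ then proves the theorem.

Fix $S$, and put $q=\lceil9/\varepsilon\rceil$. Reserve $4q$ coordinates outside $S$, and let $T$ be the remaining coordinates outside $S$.

**Step 1: many vectors are represented.** We use the argument of Zyablov and Pinsker [18]. Fix a set $\mathcal X$ of $\lceil2^{k-\varepsilon n}\rceil$ vectors of weight $w_*$ supported in $T$. The probability that $q+1$ affinely independent members have the same image under $G$ is at most $|\mathcal X|^{q+1}2^{-kq}\le2^{-2n}$. Outside this event, the image $\Sigma$ of $\mathcal X$ has density at least $2^{-\varepsilon n-q}$ in $\mathbb F_2^k$.

**Step 2: almost all of a coset is represented.** Put $\gamma=\delta/20$, and let $V$ be the span of the messages $v$ with $|vG_T|<\gamma n$. When $G$ has rank $k$, $t<d$ and $d\ge\delta n/2$, Lemma B.1 with $\beta=0$ and $\eta=1/8$ shows that $\dim V\le3$. We may therefore assume this property, which depends only on $G_T$.

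Put $Y=V^\perp$. For some coset $Y_0$ of $Y$, the set $\Sigma_0=\Sigma\cap Y_0$ has density $\alpha\ge2^{-\varepsilon n-q-3}$ in $\mathbb F_2^k$. Write
$$\mathbf 1_{\Sigma_0}=\alpha|V|\mathbf 1_{Y_0}+g,$$
where $\|g\|\le1$ and the Fourier transform of $g$ vanishes on $V$.

Let $W$ be the averaging operator of the walk that stays put with probability $1/2$ and otherwise adds a random column of $G_T$. Its eigenvalue at $\chi_v$ is $\lambda_v=1-|vG_T|/|T|\ge0$, and $\lambda_v\le1-\gamma$ for $v\notin V$. On $Y_0$ we thus have
$$W^j\mathbf 1_{\Sigma_0}=\alpha\sum_{v\in V}\lambda_v^j+W^jg\ge\alpha+W^jg,\qquad\|W^jg\|\le(1-\gamma)^j .$$
Take $j=\lceil2\varepsilon n/\gamma\rceil$. Let $\mathcal U$ consist of the vectors of $Y_0$ that are not sums of at most $w_*+j$ columns of $G_T$. The function $W^j\mathbf 1_{\Sigma_0}$ vanishes on $\mathcal U$, so
$$|\mathcal U|\le2^k(1-\gamma)^{2j}/\alpha^2\le2^{-\varepsilon n}|Y| .$$

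**Step 3: all vectors are represented.** We adapt the squaring argument of Cohen and Blinovsky [19, Ch. 12]. Condition on $G_T$, and split the reserved columns into $q$ groups of four. In each group choose a nonempty subset whose sum lies in $Y$, using only the columns modulo $Y$. The resulting sums $g_1,\dots,g_q$ are independent and uniform in $Y$.

Successively replace $\mathcal U$ by $\mathcal U\cap(\mathcal U+g_i)$. The expected new size is $|\mathcal U|^2/|Y|\le2^{-\varepsilon n}|\mathcal U|$. So a step fails to shrink the set by the factor $2^{-\varepsilon n/2}$ with conditional probability at most $2^{-\varepsilon n/2}$. More than $2/\varepsilon$ successful steps make the set empty. It therefore survives only if at least $7/\varepsilon$ steps fail, which has probability at most $2^{q-7n/2}\le2^{-2n}$.

Once $\mathcal U$ is empty, every vector of $Y_0$ is a sum of at most $w_*+j+4q$ columns outside $S$. Since $t<d$, the columns outside $S$ span $\mathbb F_2^k$, so at most three more of them move any vector into $Y_0$. A union bound over the at most $2^n$ sets $S$ finishes the proof. ∎

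## References

[1] T. Hehn, O. Milenkovic, S. Laendner, and J. B. Huber, "Permutation decoding and the stopping redundancy hierarchy of cyclic and extended cyclic codes," arXiv:0708.0905.

[2] C. Di, D. Proietti, I. E. Telatar, T. J. Richardson, and R. L. Urbanke, "Finite-length analysis of low-density parity-check codes on the binary erasure channel," *IEEE Trans. Inf. Theory*, vol. 48, 2002.

[3] M. Schwartz and A. Vardy, "On the stopping distance and the stopping redundancy of codes," *IEEE Trans. Inf. Theory*, vol. 52, 2006.

[4] J. Han and P. H. Siegel, "Improved upper bounds on stopping redundancy," *IEEE Trans. Inf. Theory*, vol. 53, 2007.

[5] J. Han, P. H. Siegel, and A. Vardy, "Improved probabilistic bounds on stopping redundancy," *IEEE Trans. Inf. Theory*, vol. 54, 2008.

[6] Y. Yakimenka and V. Skachek, "Refined upper bounds on stopping redundancy of binary linear codes," arXiv:1410.8753.

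[7] Y. Yakimenka, V. Skachek, I. E. Bocharova, and B. D. Kudryashov, "Stopping redundancy hierarchy beyond the minimum distance," arXiv:1804.06770.

[8] H. D. L. Hollmann and L. M. G. M. Tolhuizen, "On parity check collections for iterative erasure decoding that correct all correctable erasure patterns of a given size," arXiv:cs/0507068.

[9] R. Ahlswede and H. Aydinian, "On generic erasure correcting sets and related problems," arXiv:1108.1161.

[10] J. H. Weber and K. A. S. Abdel-Ghaffar, "Results on parity-check matrices with optimal stopping and/or dead-end set enumerators," arXiv:cs/0607024.

[11] A. Tietäväinen, "An upper bound on the covering radius as a function of the dual distance," *IEEE Trans. Inf. Theory*, vol. 36, 1990.

[12] M. Navon and A. Samorodnitsky, "Linear programming bounds for codes via a covering argument," *Discrete Comput. Geom.*, vol. 41, 2009.

[13] S. P. Jordan et al., "Optimization by decoded quantum interferometry," arXiv:2408.08292.

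[14] K. Wu and G. Yang, "Exponential quantum advantages for decoded quantum interferometry in the streaming setting," arXiv:2610.01902.

[15] L. Bazzi, "On the covering radius of small codes versus dual distance," arXiv:1707.06628.

[16] E. Mossel, J. Niles-Weed, N. Sun, and I. Zadik, "A second moment proof of the spread lemma," arXiv:2209.11347.

[17] A. Barg and G. D. Forney, "Random codes: Minimum distances and error exponents," *IEEE Trans. Inf. Theory*, vol. 48, 2002.

[18] V. V. Zyablov and M. S. Pinsker, "List concatenated decoding," *Probl. Peredachi Inf.*, vol. 17, 1981.

[19] G. Cohen, I. Honkala, S. Litsyn, and A. Lobstein, *Covering Codes*, North-Holland, 1997.
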